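\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm,fullpage}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pmax}{\lVert\bm p\rVert_\infty}

\title{Spectral Tur\'an theorems for all trees with a linear threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a color-critical graph with $\chi(F)=r+1\ge3$. Li [arXiv:2608.24388] proved that every $F$-free graph $G$ of sufficiently large spectral radius satisfies
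\[
\lambda^{\ell}(G)\le\Bigl(1-\frac1r\Bigr)\hom(T,G)
\]
when the $\ell$-vertex tree $T$ is a path with $(r,\ell)\ne(2,2)$, or is unbalanced. His threshold comes from the graph removal lemma, and for unbalanced trees it depends on $T$. The case of balanced trees was left open for every $r$.

We prove the inequality for every tree with $(r,\ell)\neq(2,2)$, determine the cases of equality, and find the order of the threshold. It suffices that $\lambda(G)\ge10^7n_0(F)$, where $n_0(F)$ is the threshold in Simonovits's theorem for the number of edges, and $10^7$ cannot be replaced by a constant below $1/3$. Behind this is a statement with no forbidden graph: any graph violating the inequality has a subgraph on $n>10^{-7}\lambda(G)$ vertices with more edges than the Tur\'an graph $T_{n,r}$. We also determine the threshold in Li's weighted Tur\'an theorem up to an additive term $3r$, and answer negatively his question on the flatness of the Perron vector.
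\end{abstract}

\section{Introduction}

Let $\lambda(G)$ be the spectral radius of the adjacency matrix of a graph $G$, and let $\hom(T,G)$ be the number of homomorphisms from $T$ to $G$. For the path on $\ell$ vertices this is the walk count $w_\ell(G)$. We write $t_r(n)$ for the number of edges of the Tur\'an graph $T_{n,r}$.

If $G$ is $K_{r+1}$-free and $T$ is a tree on $\ell$ vertices, then
\begin{equation}\label{eq:main}
\lambda^\ell(G)\le\Bigl(1-\frac1r\Bigr)\hom(T,G).
\end{equation}
This is due to Wilf \cite{Wilf} for $\ell=1$, to Nikiforov \cite{Nik02,Nik06} for $\ell=2$ and for all paths, and to Chao and Yu \cite{CY} in general.

A graph $F$ is \emph{color-critical} if deleting some edge lowers its chromatic number. Simonovits \cite{Sim} proved that if $F$ is color-critical and $\chi(F)=r+1\ge3$, then $\ex(n,F)=t_r(n)$ for all large $n$. Define
\[
n_0(F):=\min\{n_0\ge r+1:\ \ex(n,F)=t_r(n)\text{ for every }n\ge n_0\}.
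\]
For such $F$, inequality \eqref{eq:main} was proved for large $F$-free graphs by Nikiforov \cite{Nik09} when $\ell=1$, and by Li, Liu and Zhang \cite{LLZ2} when $\ell=2$ and $r\ge3$. It fails in general for $(r,\ell)=(2,2)$, for instance when $F=C_5$. We call a tree \emph{admissible} (for $r$) if $(r,\ell)\ne(2,2)$, and \emph{balanced} if the two sides of its bipartition have the same size.

The closest earlier work is that of Li \cite{Li}. He proved \eqref{eq:main} for all admissible paths once $\lambda(G)$ exceeds a constant depending on $F$ \cite[Theorem 1.1]{Li}. He also proved it for unbalanced trees once $\lambda(G)$ exceeds a constant depending on $F$ and $T$ \cite[Theorem 1.3]{Li}. These constants are obtained through the removal lemma and the stability theorem. Balanced trees are listed in \cite[Section 8]{Li} as open for every $r\ge2$.

\subsection{The tree-spectral Tur\'an theorem}

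Our main result covers all admissible trees with one explicit threshold.

\begin{theorem}\label{thm:main}
Let $F$ be color-critical with $\chi(F)=r+1\ge3$, and let $G$ be an $F$-free graph with
\[
\lambda(G)\ge10^7\,n_0(F).
\]
Then \eqref{eq:main} holds for every admissible tree $T$. Equality holds if and only if $G$ is a regular complete $r$-partite graph, or $r=2$, $T$ is balanced and $G$ is complete bipartite. In both cases isolated vertices may be added when $\ell\ge2$.
\end{theorem}

For example, $n_0(C_{2k+1})\le4k$ by \cite{FG}, and $n_0(F)\le6k$ for the book $F$ with $k$ pages by the theorem of Edwards and of Khad\v ziivanov and Nikiforov (see \cite{BN}). For these graphs the threshold is linear in $k$.

The threshold has the right order for every $F\ne K_{r+1}$; for cliques no threshold is needed. Let $\lambda_0(F)$ be the supremum of $\lambda(G)$ over all $F$-free graphs $G$ that violate \eqref{eq:main} for some admissible tree.

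\begin{theorem}\label{thm:threshold}
Let $F\neq K_{r+1}$ be color-critical with $\chi(F)=r+1\ge3$. Then
\[
\tfrac13\,n_0(F)\le\lambda_0(F)\le10^7\,n_0(F).
\]
If $r\ge10^4$, then moreover
\[
\Bigl(1-\frac1r\Bigr)\bigl(n_0(F)-r\bigr)\le\lambda_0(F)\le\frac{n_0(F)+2r}{1-6r^{-1/4}}.
\]
\end{theorem}

Thus $\lambda_0(F)\sim n_0(F)$ whenever $r$ and $n_0(F)/r$ tend to infinity.

\begin{remark}
Color-criticality is needed for each single tree. Suppose that $F$ is not color-critical. Let $r\mid n$ and $d=(1-\frac1r)n$, and add one edge to $T_{n,r}$. The resulting graph $G$ is $F$-free and has $\lambda(G)\ge d+2/n$. Hence
\[
\lambda^\ell(G)\ge d^\ell+2\ell\Bigl(1-\frac1r\Bigr)d^{\ell-2},\qquad
\hom(T,G)\le nd^{\ell-1}+2(\ell-1)(d+1)^{\ell-2},
\]
so \eqref{eq:main} fails for large $n$. Also, when $r\ge3$, no connected graph $J$ with a cycle can replace $T$. Such a graph on $\ell$ vertices has $\hom(J,K_r)<r(r-1)^{\ell-1}$, so the inequality fails for every regular complete $r$-partite graph.
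\end{remark}

\subsection{Dense subgraphs}

The upper bounds above reflect a fact about arbitrary graphs: a violation of \eqref{eq:main} forces a large subgraph that violates Tur\'an's bound.

\begin{theorem}\label{thm:dense}
Let $r\ge2$, let $T$ be an admissible tree on $\ell$ vertices, and let $G$ be a graph with $\lambda^\ell(G)>(1-\frac1r)\hom(T,G)$. Then $G$ has a subgraph with $n$ vertices and more than $t_r(n)$ edges, for some $n>10^{-7}\lambda(G)$. If $r\ge10^4$, there is such a subgraph with $n>(1-6r^{-1/4})\lambda(G)-2r$.
\end{theorem}

Complete graphs show that $n$ cannot be required to exceed $\lambda(G)+1$.

\subsection{An entropy bridge to flat weights}

Following \cite{Li}, for a probability vector $\bm p$ on $V(G)$ we put
\[
\Phi_G(\bm p):=2\sum_{uv\in E(G)}p_up_v .
\]
Li bounds $\lambda^\ell(G)/\hom(T,G)$ by $\Phi_G(\pi)$, where $\pi_v=x_v^2$ and $\bm x$ is the unit Perron vector. He then needs a flatness estimate for $\pi$, and he asks whether $\lambda^\ell(G)\ge(\frac12+\delta)\hom(T,G)$ always forces $\lVert\pi\rVert_\infty=O_{\delta,T}(1/\lambda(G))$. It does not (Proposition \ref{prop:counter}). We show instead that the ratio is controlled by flat vectors even when $\pi$ itself is not flat. Throughout the paper,
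\[
C:=3\cdot10^6 .
\]

\begin{theorem}\label{thm:bridge}
Let $G$ be a graph with at least one edge, let $T$ be a tree on $\ell$ vertices, and let $\kappa\ge\frac12$, with $\kappa\ge\frac23$ if $\ell=2$. Suppose that
\begin{equation}\label{eq:flat}
\Phi_G(\bm p)\le\kappa\quad\text{for every probability vector $\bm p$ with }\pmax\le C/\lambda(G).
\end{equation}
Then $\lambda^\ell(G)\le\kappa\hom(T,G)$. If equality holds, then $G$ is a regular complete multipartite graph with $1/(1-\kappa)$ parts, or $\kappa=\frac12$, $T$ is balanced and $G$ is complete bipartite. In both cases $G$ may also have isolated vertices when $\ell\ge2$.
\end{theorem}

\subsection{A sharp weighted Tur\'an theorem}

It remains to verify \eqref{eq:flat}. We do so by rounding a flat vector to an induced subgraph, with no loss in the surplus over the Tur\'an number.

\begin{theorem}\label{thm:round}
Let $r\ge2$, let $N$ be a positive multiple of $r$, and let $\bm p$ be a probability vector on $V(G)$ with $\pmax\le1/N$. Then $G$ has an induced subgraph $J$ on $n$ vertices such that $N-r\le n\le N+\omega(G)$ and
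\[
e(J)-t_r(n)\ \ge\ \Bigl(\Phi_G(\bm p)-1+\frac1r\Bigr)\frac{N^2}{2}.
\]
\end{theorem}

\begin{corollary}\label{cor:weighted}
If $\Phi_G(\bm p)>1-\frac1r$ and $\pmax\le1/M$ for a real $M>0$, then $G$ has a subgraph with $n>M-2r$ vertices and more than $t_r(n)$ edges. In particular, if $F$ is color-critical with $\chi(F)=r+1\ge3$ and $G$ is $F$-free, then
\[
\Phi_G(\bm p)\le1-\frac1r\qquad\text{whenever}\qquad\pmax\le\frac1{n_0(F)+2r}.
\]
\end{corollary}

The last assertion is \cite[Theorem 1.8]{Li} with an explicit constant. If $n_0(F)>2r$, it becomes false when $n_0(F)+2r$ is replaced by $n_0(F)-r$; take the uniform vector on the graph of Lemma \ref{lem:lower}.

\subsection{Proof overview, applications and organization}

\noindent{\bf The bridge.}
We keep Li's division of the problem into an entropy step and a weighted step. The standard random homomorphism follows the Markov chain of the Perron vector along $T$. We change it by sending each leaf to a uniformly random neighbor. The entropy gained from two leaves lets us discard every edge $uv$ for which $\lambda x_ux_v$ is far from $1$. In the remaining graph, the vertices of large weight and their neighbors span a bipartite graph. We can then move the large weights elsewhere without losing any density above $\frac12$. The argument does not need a gap between $\kappa$ and $\frac12$, so it includes $r=2$.

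\smallskip\noindent{\bf The weighted theorem.}
We maximize $\Phi_G$ subject to $\pmax\le1/N$. At a suitable maximizer, the vertices of intermediate weight form a clique and have equal weights. One of two roundings of this clique loses nothing.

\smallskip\noindent{\bf Organization.}
Section \ref{sec:pre} collects the tools and Section \ref{sec:entropy} contains the entropy estimates. Section \ref{sec:main} proves Theorems \ref{thm:main}--\ref{thm:bridge}, assuming Corollary \ref{cor:weighted}. Section \ref{sec:round} proves Theorem \ref{thm:round} and that corollary. Section \ref{sec:app} treats arbitrary forbidden graphs, the excluded pair $(r,\ell)=(2,2)$, and supersaturation. Section \ref{sec:end} gives the counterexample to flatness.

\smallskip\noindent{\bf Notation.}
We write $A=(a_{uv})$ for the adjacency matrix, $d_v$ for the degree of $v$, $\omega(G)$ for the clique number, and $p(S)=\sum_{v\in S}p_v$. The vector $\bm e_v$ is the indicator of $v$, and $\ee$ is the base of the natural logarithm.

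\section{Preliminaries}\label{sec:pre}

\subsection{Tools from extremal graph theory}

We use the elementary facts
\begin{equation}\label{eq:turan}
t_r(n+1)-t_r(n)=n-\lfloor n/r\rfloor,\qquad t_r(n)\le\Bigl(1-\frac1r\Bigr)\frac{n^2}2,
\end{equation}
where the second is an equality if $r\mid n$. The Motzkin--Straus theorem \cite{MS} says that $\Phi_G(\bm p)\le1-1/\omega(G)$ for every probability vector $\bm p$.

If the bipartition of $T$ has sides of sizes $c$ and $\ell-c$, then
\begin{equation}\label{eq:Kab}
\hom(T,K_{s,t})=s^ct^{\ell-c}+s^{\ell-c}t^c\ge2(st)^{\ell/2}=2\lambda^\ell(K_{s,t}),
\end{equation}
with equality if and only if $s=t$ or $T$ is balanced.

\begin{lemma}\label{lem:lower}
Let $F$ be color-critical with $\chi(F)=r+1\ge3$ and $n_0(F)>2r$. There is an $F$-free graph with $N\ge\max\{2r,n_0(F)-r\}$ vertices and more than $(1-\frac1r)N^2/2$ edges.
\end{lemma}

\begin{proof}
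For $n=n_0(F)-1$ there is an $F$-free graph with $n$ vertices and exactly $t_r(n)+1$ edges. Suppose that such a graph exists for some $n>2r$. In $T_{n,r}$, at least three vertices have the minimum degree $\delta=t_r(n)-t_r(n-1)$, and all degrees are at most $\delta+1$. Hence $2(t_r(n)+1)<n(\delta+1)$, and our graph has a vertex of degree at most $\delta$. Deleting this vertex, and possibly some edges, gives such a graph for $n-1$. Continue until the order is a multiple of $r$.
\end{proof}

\subsection{Shannon entropy and the Perron chain}\label{sec:chain}

Entropy is measured with natural logarithms. We use the chain rule, and the fact that the entropy of a random variable is at most the logarithm of the size of its support.

Let $G$ be connected with at least one edge. Let $\lambda=\lambda(G)$, let $\bm x$ be the positive unit Perron vector, and put $\pi_v=x_v^2$. For $u,v\in V(G)$ define
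\[
P_{uv}:=\frac{a_{uv}x_v}{\lambda x_u},\qquad Q_{uv}:=\pi_uP_{uv}=\frac{a_{uv}x_ux_v}{\lambda},\qquad W_{uv}:=\lambda x_ux_v .
\]
The matrix $P$ is stochastic, and $Q$ is a symmetric probability distribution on the ordered edges with both marginals equal to $\pi$. So $\pi$ is stationary for $P$. All sums weighted by $Q$ run over ordered edges. We have
\begin{equation}\label{eq:basic}
Q_{uv}W_{uv}=a_{uv}\pi_u\pi_v,\qquad-\sum Q_{uv}\ln P_{uv}=\ln\lambda ,
\end{equation}
the second because $\sum Q_{uv}(\ln x_u-\ln x_v)=0$. Applying the Cauchy--Schwarz inequality to $\lambda x_u=\sum_{v\sim u}x_v$ and to $\lambda=2\sum_{uv\in E(G)}x_ux_v$ gives
\begin{equation}\label{eq:CS}
d_u\ge\lambda^2x_u^2,\qquad\lambda^2\le2e(G)\,\Phi_G(\pi).
\end{equation}
Equality in the second bound forces $W$ to be constant on the edges.

\section{The entropy bridge with leaves}\label{sec:entropy}

In the setting of Section \ref{sec:chain}, put
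\[
I:=H(\pi)-\ln\lambda=-\sum Q_{uv}\ln W_{uv},\qquad\Delta:=\sum_v\pi_v\ln\frac{d_v}{\lambda}.
\]
The first inequality in the next lemma is due to Csikv\'ari and Lin \cite[Theorem 4.3]{CL}; see also \cite{CY,Li}. The second is the refinement that we need.

\begin{lemma}\label{lem:leaves}
Every tree $T$ on $\ell$ vertices satisfies $\ln\hom(T,G)\ge\ell\ln\lambda+I$. If $\ell\ge3$ and $T$ has $L$ leaves, then
\[
\ln\hom(T,G)\ge\ell\ln\lambda+I+L\Delta .
\]
\end{lemma}

\begin{proof}
Root $T$ and choose the image of the root according to $\pi$. Choose the image of each other vertex by one step of $P$ from the image of its parent. Every image has distribution $\pi$. By the chain rule and \eqref{eq:basic}, this random homomorphism has entropy $H(\pi)+(\ell-1)\ln\lambda$, which proves the first bound.

For the second bound, root $T$ at a vertex that is not a leaf. Proceed as before, but send each leaf to a uniformly random neighbor of the image of its parent. The image of that parent still has distribution $\pi$. So each leaf now contributes $\sum_v\pi_v\ln d_v=\ln\lambda+\Delta$ in place of $\ln\lambda$.
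\end{proof}

Set $a:=1/(2\ee)$ and $b:=2\ee^3$. Let $G'$ be the spanning subgraph of $G$ formed by the edges $uv$ with
\[
a\le W_{uv}\le b .
\]

\begin{lemma}\label{lem:window}
If $T$ is a tree on $\ell\ge3$ vertices and $\kappa\ge\frac12$, then
\[
\ln\frac{\kappa\hom(T,G)}{\lambda^\ell}\ \ge\ 1-\frac{\Phi_{G'}(\pi)}{\kappa}.
\]
The inequality is strict unless $W_{uv}=\kappa$ for every edge $uv$ of $G$.
\end{lemma}

\begin{proof}
The function $\psi(t):=\ln t-1+1/t$ is nonnegative for $t>0$ and increasing for $t\ge1$. For an ordered edge put $t_{uv}:=d_uP_{uv}$. Then $\sum Q_{uv}/t_{uv}=1$, and \eqref{eq:basic} gives $\sum Q_{uv}\ln t_{uv}=\Delta$. Hence
\[
\Delta=\sum Q_{uv}\psi(t_{uv})\ge0 .
\]
Since $T$ has at least two leaves, Lemma \ref{lem:leaves} yields
\begin{equation}\label{eq:g}
\ln\frac{\kappa\hom(T,G)}{\lambda^\ell}\ge\sum Q_{uv}\,g_{uv},\qquad g_{uv}:=\ln\frac{\kappa}{W_{uv}}+2\psi(t_{uv}).
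\end{equation}
We bound $g_{uv}$ in three ranges.
\begin{itemize}
\item If $W_{uv}<a$, then $\kappa/W_{uv}>\ee$, so $g_{uv}>1$.
\item If $W_{uv}>b$, we use $t_{uv}=d_ux_v/(\lambda x_u)\ge W_{uv}$, which follows from \eqref{eq:CS}. It gives $\psi(t_{uv})>\ln W_{uv}-1$, so $g_{uv}>\ln(\kappa W_{uv})-2>1$.
\item If $uv\in E(G')$, then $g_{uv}\ge\ln(\kappa/W_{uv})\ge1-W_{uv}/\kappa$. The last step is strict unless $W_{uv}=\kappa$.
\end{itemize}
Substitute these bounds in \eqref{eq:g} and use $Q_{uv}W_{uv}=\pi_u\pi_v$.
\end{proof}

\section{Flat weights and the proof of Theorem \ref{thm:main}}\label{sec:main}

Lemmas \ref{lem:heavy}--\ref{lem:large} use the setting of Section \ref{sec:chain}. We write $z_v:=\lambda\pi_v$, so that $W_{uv}=\sqrt{z_uz_v}$.

\subsection{Removing the large weights}

\begin{lemma}\label{lem:heavy}
If $\kappa\ge\frac12$ and \eqref{eq:flat} holds, then $\Phi_{G'}(\pi)\le\kappa$.
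\end{lemma}

\begin{proof}
Put $Z:=b^3/a^2=32\ee^{11}$, and note that $\frac32Z<C$. Let $B:=\{v:z_v>Z\}$, and let $S$ be the set of vertices with a $G'$-neighbor in $B$.

Every edge $uv$ of $G'$ satisfies $a^2\le z_uz_v\le b^2$. So each $v\in S$ has $z_v<b^2/Z=a^2/b$, and each $G'$-neighbor $w$ of such a vertex has $z_w>b$. Since $a^2/b<b<Z$, the set $S$ is disjoint from $B$ and independent in $G'$. Let
\[
R:=V(G)\setminus(B\cup S),\qquad R_1:=\{v\in R:z_v>b\}.
\]
The set $R_1$ is also independent in $G'$. Thus each edge of $G'$ either joins $S$ to $B\cup R_1$, or lies in $R$ but not in $R_1$. Let $\beta,\gamma,\rho,\rho_1$ be the $\pi$-weights of $B,S,R,R_1$. Then $\beta+\gamma+\rho=1$ and
\begin{equation}\label{eq:split}
\Phi_{G'}(\pi)\le2\beta\gamma+(2\gamma\rho_1-\rho_1^2)+\rho^2 .
\end{equation}

\emph{Case 1: $\rho\le2\beta$.} We show that $\Phi_{G'}(\pi)\le\frac12$. If $\rho\le\gamma$, then $2\gamma\rho_1-\rho_1^2\le2\gamma\rho-\rho^2$, so the right-hand side of \eqref{eq:split} is at most $2\gamma(1-\gamma)\le\frac12$. If $\rho>\gamma$, it is at most $2\beta\gamma+\gamma^2+\rho^2$, and
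\[
\frac{(\beta+\gamma+\rho)^2}2-(2\beta\gamma+\gamma^2+\rho^2)=\frac{\beta^2}2+(\rho-\gamma)\Bigl(\beta-\frac{\rho-\gamma}2\Bigr)\ge0 .
\]

\emph{Case 2: $\rho>2\beta$.} Put $s:=(\beta+\rho)/\rho\in[1,\frac32)$. Define $\bm p$ to be $0$ on $B$, $\pi$ on $S$, and $s\pi$ on $R$. This is a probability vector with $\pmax\le sZ/\lambda\le C/\lambda$, so $\Phi_{G'}(\bm p)\le\Phi_G(\bm p)\le\kappa$.

Every edge of $G'$ that avoids $B$ has an end in $R$, so it satisfies $p_up_v\ge s\pi_u\pi_v$. These edges therefore contribute at most $\kappa/s$ to $\Phi_{G'}(\pi)$. The edges that meet $B$ contribute at most
\[
2\beta\gamma=\Bigl(1-\frac1s\Bigr)\,2\gamma(1-\gamma)\le\Bigl(1-\frac1s\Bigr)\kappa .
\]
The two contributions add up to at most $\kappa$.
\end{proof}

\subsection{A flatness lemma for walks}

The tree $K_2$ needs a separate argument. The following lemma gives a short proof of the flatness estimate of Li, Liu and Zhang \cite[Lemma 3.1]{LLZ1}, and improves the factor $\delta^{-8}$ there to $O(1/\delta)$.

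\begin{lemma}\label{lem:walk}
For every $\ell\ge1$ we have $w_\ell(G)\ge2\lambda^\ell-\lambda^{\ell-1}/\lVert\pi\rVert_\infty$. In particular, if $\lambda^\ell\ge\kappa\,w_\ell(G)$ with $\kappa>\frac12$, then $\lambda\lVert\pi\rVert_\infty\le\kappa/(2\kappa-1)$.
\end{lemma}

\begin{proof}
Let $\bm y:=\bm x/\lVert\bm x\rVert_\infty$. The eigenvalue equation at a vertex with $y_u=1$ gives $\lVert\bm y\rVert_1\ge\lambda$. Since $\one-\bm y$ and $A^{\ell-1}$ have nonnegative entries,
\[
0\le(\one-\bm y)^{\mathsf T}A^{\ell-1}(\one-\bm y)=w_\ell(G)-2\lambda^{\ell-1}\lVert\bm y\rVert_1+\frac{\lambda^{\ell-1}}{\lVert\pi\rVert_\infty}.\qedhere
\]
\end{proof}

\subsection{The case of large $r$}

\begin{lemma}\label{lem:large}
Let $r\ge10^4$ and $\kappa=1-\frac1r$. If $\lambda^\ell>\kappa\hom(T,G)$ for a tree $T$ on $\ell$ vertices, then there is a probability vector $\bm p$ with $\Phi_G(\bm p)>\kappa$ and $1/\pmax\ge(1-6r^{-1/4})\lambda$.
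\end{lemma}

\begin{proof}
Put $\delta:=r^{-1/4}\le\frac1{10}$, $\varepsilon:=\delta^2/6$ and $\theta:=(r\varepsilon)^{-1/2}=\sqrt6\,\delta<\frac14$. The function
\[
\varphi(s):=(1+s)\ee^{-s}=1-\int_0^st\ee^{-t}\,dt
\]
is at most $1$, and it is at most $1-\varepsilon$ when $|s|\ge\delta$.

For every ordered pair $(u,v)$, including $u=v$, let $c_{uv}:=a_{uv}\,\varphi(\ln(W_{uv}/\kappa))$. Call the pair \emph{close} if $|\ln(W_{uv}/\kappa)|\le\delta$. Then $c_{uv}\le a_{uv}$ for all pairs, and $c_{uv}\le1-\varepsilon$ for pairs that are not close. Lemma \ref{lem:leaves} gives $I<-\ln\kappa$, so by \eqref{eq:basic},
\begin{equation}\label{eq:c}
\sum_{u,v}\pi_u\pi_vc_{uv}=\kappa(1-I-\ln\kappa)>1-\frac1r .
\end{equation}
Consequently, a set $X$ with no close pair in $X\times X$ satisfies $\varepsilon\pi(X)^2<1/r$, that is, $\pi(X)<\theta$.

Let $B:=\{u:z_u>\kappa\ee^{3\delta}\}$. It contains no close pair, so $\beta:=\pi(B)<\theta$. If $u\in B$ is close to both $v$ and $w$, then $W_{vw}=W_{uv}W_{uw}/z_u<\kappa\ee^{-\delta}$, so $(v,w)$ is not close. Hence the vertices close to a given $u\in B$ have total weight less than $\theta$.

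The ordered pairs that meet $B$ have total $\pi\otimes\pi$-weight $\mu:=1-(1-\beta)^2\ge\beta$. The close ones among them have weight at most $2\beta\theta\le\mu/2$. So the pairs meeting $B$ contribute at most $(1-\varepsilon/2)\mu\le\kappa\mu$ to \eqref{eq:c}, where we used $r\varepsilon>16$. The other pairs therefore contribute more than $\kappa(1-\beta)^2$.

Let $\bm p$ be $0$ on $B$ and $\pi/(1-\beta)$ elsewhere. Then $\Phi_G(\bm p)>\kappa$, and
\[
1/\pmax\ge(1-\theta)\ee^{-3\delta}\lambda\ge(1-6\delta)\lambda.\qedhere
\]
\end{proof}

\subsection{Proofs of the spectral theorems}

\begin{proof}[{\bf Proof of Theorem \ref{thm:bridge}}]
A component of $G$ with spectral radius $\lambda(G)$ inherits \eqref{eq:flat}, and $\hom(T,\cdot)$ is additive over components. So the inequality for that component implies the inequality for $G$. If equality holds for $G$, then the other components admit no homomorphism from $T$. They are therefore isolated vertices, and they are absent if $\ell=1$. We may thus assume that $G$ is connected. Let $n$ be its order.

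We prove the inequality, and we show that equality forces
\begin{equation}\label{eq:W}
W_{uv}=\kappa\quad\text{for every }uv\in E(G).
\end{equation}
For $\ell\ge3$, both statements follow from Lemmas \ref{lem:window} and \ref{lem:heavy}.

For $\ell=2$, suppose that $\lambda^2\ge\kappa\cdot2e(G)$. As $\kappa\ge\frac23$, Lemma \ref{lem:walk} gives $\lVert\pi\rVert_\infty\le2/\lambda$, so $\Phi_G(\pi)\le\kappa$. By \eqref{eq:CS}, we get $\lambda^2=\kappa\cdot2e(G)$ and $\Phi_G(\pi)=\kappa$, and $W$ is constant on the edges. The constant is $\sum Q_{uv}W_{uv}=\Phi_G(\pi)=\kappa$.

For $\ell=1$, take $\bm p=\bm x/\lVert\bm x\rVert_1$, as in \cite[Corollary 1.9]{Li}. Then $\pmax\le1/\lambda$, so $\lambda/n\le\lambda/\lVert\bm x\rVert_1^2=\Phi_G(\bm p)\le\kappa$. Equality forces $\bm x$ to be constant, and then $W_{uv}=\lambda/n=\kappa$.

\smallskip\noindent{\bf Equality case.}
We begin as in \cite[Lemma 4.2]{Li}. By \eqref{eq:W} and \eqref{eq:basic}, we have $\Phi_G(\pi)=\kappa$. If $G$ is bipartite, then $\Phi_G(\pi)\le\frac12$, with equality only if $G$ is complete bipartite. So $\kappa=\frac12$ and $G$ is complete bipartite. By \eqref{eq:Kab}, either $G$ is regular or $T$ is balanced.

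If $G$ is not bipartite, then \eqref{eq:W} makes $\bm x$ constant on an odd cycle, and hence on all of $G$. So $G$ is regular of degree $\lambda=\kappa n$. Suppose that $G$ is not complete multipartite. Then there are an edge $uv$ and a third vertex $w$ adjacent to neither $u$ nor $v$. The probability vector
\[
\bm p:=\frac1n\one+\frac1{2n}(\bm e_u+\bm e_v-2\bm e_w)
\]
has $\pmax\le C/\lambda$ and $\Phi_G(\bm p)=\kappa+\frac1{2n^2}$, contrary to \eqref{eq:flat}. So $G$ is complete multipartite, with all parts of size $(1-\kappa)n$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:main}}]
Since $n_0(F)>r$, we have $\lambda(G)\ge C(n_0(F)+2r)$. By Corollary \ref{cor:weighted}, condition \eqref{eq:flat} holds with $\kappa=1-\frac1r$. Theorem \ref{thm:bridge} gives the inequality and the necessity of the conditions for equality. They are sufficient by \eqref{eq:Kab}, and because a $d$-regular graph on $n$ vertices has $\hom(T,G)=nd^{\ell-1}$.
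\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:dense}}]
By Theorem \ref{thm:bridge}, some $\bm p$ with $\pmax\le C/\lambda(G)$ has $\Phi_G(\bm p)>1-\frac1r$. Corollary \ref{cor:weighted} gives a subgraph with $n>\lambda(G)/C-2r$ vertices and more than $t_r(n)$ edges. Any graph with more than $t_r(n)$ edges has $n>r$. So $3n>\lambda(G)/C$, and $n>10^{-7}\lambda(G)$. For $r\ge10^4$, apply Lemma \ref{lem:large} to a component of largest spectral radius, and then apply Corollary \ref{cor:weighted}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:threshold}}]
If $G$ is $F$-free, then the subgraph in Theorem \ref{thm:dense} has $n<n_0(F)$. This gives both upper bounds.

For the lower bounds take $T=K_1$. If $n_0(F)\le2r$, then $K_{r+1}$ is $F$-free and violates \eqref{eq:main}. So $\lambda_0(F)\ge r$, which implies both lower bounds. If $n_0(F)>2r$, then the graph of Lemma \ref{lem:lower} has spectral radius greater than $(1-\frac1r)N$, so it violates \eqref{eq:main}. Here $N\ge n_0(F)-r$ and $N\ge\frac23n_0(F)$, which again implies both bounds.
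\end{proof}

\section{Proof of the weighted Tur\'an theorem}\label{sec:round}

The first step is the weight shifting of Motzkin and Straus \cite{MS}, carried out inside a box as in pipage rounding \cite{AS}. The second step uses the exact increments of $t_r$ to recover the rounding error.

\begin{proof}[{\bf Proof of Theorem \ref{thm:round}}]
Maximize $f(\bm y):=\sum_{uv\in E(G)}y_uy_v$ over all $\bm y\in[0,1]^{V(G)}$ with $\sum_vy_v=N$. Choose a maximizer with as few non-integer coordinates as possible, and put $\sigma:=f(\bm y)-t_r(N)$. The vector $N\bm p$ is feasible and $r\mid N$, so
\[
\sigma\ge\Bigl(\Phi_G(\bm p)-1+\frac1r\Bigr)\frac{N^2}2 .
\]
It suffices to find $J$, of order $n$ in the stated range, with $e(J)-t_r(n)\ge\sigma$.

Let $U:=\{v:y_v=1\}$, $K:=\{v:0<y_v<1\}$ and $k:=|K|$. If $k=0$, take $J=G[U]$. Otherwise $i:=N-|U|=\sum_{v\in K}y_v$ is an integer with $1\le i\le k-1$.

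\smallskip\noindent\textit{Step 1. The structure of $K$.}
For distinct $u,v\in K$,
\[
f\bigl(\bm y+t(\bm e_u-\bm e_v)\bigr)=f(\bm y)+t\bigl((A\bm y)_u-(A\bm y)_v\bigr)-a_{uv}t^2 .
\]
Maximality gives $(A\bm y)_u=(A\bm y)_v$. If $a_{uv}=0$, we could increase $t$ until a coordinate becomes an integer, contrary to the choice of $\bm y$. So $K$ is a clique, and
\[
(A\bm y)_v=|N_G(v)\cap U|+i-y_v\qquad(v\in K).
\]
Hence $y_u-y_v$ is an integer for $u,v\in K$, and so it is zero. Therefore every vertex of $K$ has weight $i/k$, and all vertices of $K$ have the same number $d$ of neighbors in $U$.

For $0\le j\le k$, let $J_j$ be the subgraph induced by $U$ and any $j$ vertices of $K$. Then $e(J_j)=e(G[U])+jd+\binom j2$. With $q:=k-i$,
\[
f(\bm y)=e(G[U])+id+\binom k2\frac{i^2}{k^2}=e(J_i)+\frac{iq}{2k}.
\]
Put $h(j):=e(J_j)-t_r(|U|+j)$. Thus $h(i)=\sigma-iq/(2k)$.

\smallskip\noindent\textit{Step 2. Rounding up or down.}
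By \eqref{eq:turan} and $r\mid N$,
\[
h(j+1)-h(j)=D+\Bigl\lfloor\frac{j-i}r\Bigr\rfloor,\qquad\text{where }D:=d-|U|+\frac Nr .
\]
Let $s:=\min\{i,r\}$ and $Y:=\sum_{t=0}^{q-1}\lfloor t/r\rfloor\ge0$. Then
\[
h(i-s)=h(i)-s(D-1),\qquad h(k)=h(i)+qD+Y.
\]
Eliminating $D$, we obtain
\begin{equation}\label{eq:avg}
\frac{q\,h(i-s)+s\,h(k)}{q+s}=h(i)+\frac{s(q+Y)}{q+s}.
\end{equation}
If $s=i$, the last term is at least $iq/k$. If $s=r$, we use \eqref{eq:turan} to get
\[
Y=\binom q2-t_r(q)\ge\frac{q(q-r)}{2r},
\]
so the last term is at least $q/2$. In both cases it is at least $iq/(2k)$, and the right-hand side of \eqref{eq:avg} is at least $\sigma$.

Hence $h(i-s)\ge\sigma$ or $h(k)\ge\sigma$. The graphs $J_{i-s}$ and $J_k$ have orders $N-s$ and $N+q$, and both lie between $N-r$ and $N+\omega(G)$.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor:weighted}}]
If $M\ge r$, apply Theorem \ref{thm:round} with $N=r\lfloor M/r\rfloor>M-r$. If $M<r$, take the copy of $K_{r+1}$ given by the Motzkin--Straus theorem. The last assertion follows by taking $M=n_0(F)+2r$.
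\end{proof}

\section{Applications}\label{sec:app}

\subsection{Arbitrary forbidden graphs}

Li, Liu and Zhang \cite{LLZ1} proved that $\lambda^\ell(G)\le(1-\frac1r+o(1))w_\ell(G)$ for $F$-free graphs whenever $\chi(F)=r+1\ge3$. We extend this to trees and bound the error term by the one in the edge problem. Put
\[
\sigma_F(\lambda):=\max\{\ex(n,F)-t_r(n):\ 10^{-7}\lambda\le n\le\lambda\}.
\]

\begin{theorem}\label{thm:general}
Let $F$ be any graph with $\chi(F)=r+1\ge3$, and let $G$ be $F$-free with $\lambda=\lambda(G)\ge10^7v(F)$. Then every admissible tree $T$ on $\ell$ vertices satisfies
\[
\lambda^\ell\le\Bigl(1-\frac1r+2\cdot10^{14}\,\frac{\sigma_F(\lambda)}{\lambda^2}\Bigr)\hom(T,G).
\]
\end{theorem}

\begin{proof}
Let $M:=\lambda/C>10r/3$ and $N:=r\lfloor M/r\rfloor$. Then $N-r>M-2r>\frac25M>10^{-7}\lambda$, and $N+\omega(G)\le M+v(F)\le\lambda$. By Theorem \ref{thm:round}, every $\bm p$ with $\pmax\le C/\lambda$ has $\Phi_G(\bm p)\le1-\frac1r+2\sigma_F(\lambda)/N^2$. Now apply Theorem \ref{thm:bridge}.
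\end{proof}

The Erd\H os--Stone--Simonovits theorem gives $\sigma_F(\lambda)=o(\lambda^2)$. Hence, for every $F$ with $\chi(F)=r+1\ge3$ and every tree $T$,
\[
\limsup_{\lambda(G)\to\infty}\frac{\lambda^{v(T)}(G)}{\hom(T,G)}=1-\frac1r ,
\]
where $G$ ranges over $F$-free graphs. The lower bound comes from Tur\'an graphs, and the one non-admissible case is covered by \cite{LLZ1}. This answers \cite[Problem 8.1]{Li} for all trees and all non-bipartite $F$.

\subsection{The excluded pair}

When $(r,\ell)=(2,2)$, the number $n_0(F)$ controls the error, and no threshold is needed.

\begin{proposition}
If $F$ is color-critical with $\chi(F)=3$, then every $F$-free graph $G$ with $m$ edges satisfies $\lambda^2(G)\le m+\frac12(n_0(F)+4)\lambda(G)$.
\end{proposition}

\begin{proof}
We may assume that $G$ is connected and $\lambda^2>m$. By \eqref{eq:CS}, we have $\Phi_G(\pi)>\frac12$. So Corollary \ref{cor:weighted} gives $1/\lVert\pi\rVert_\infty<n_0(F)+4$. Apply Lemma \ref{lem:walk} with $\ell=2$.
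\end{proof}

For odd cycles the error term has the right order in both $n_0(F)$ and $\lambda$. Indeed, the join of $K_k$ with an independent set is $C_{2k+1}$-free and satisfies $\lambda^2=m+(k-1)\lambda-\binom k2$.

\subsection{Supersaturation}

Theorem \ref{thm:dense} gives a spectral form of any result about graphs with more than $t_r(n)$ edges. For example, let $F$ be color-critical with $\chi(F)=r+1\ge3$. Mubayi \cite{Mub} proved that, for large $n$, every $n$-vertex graph with more than $t_r(n)$ edges contains $\Omega_F(n^{v(F)-2})$ copies of $F$. Hence every graph $G$ of large spectral radius that violates \eqref{eq:main} for some admissible tree contains $\Omega_F(\lambda(G)^{v(F)-2})$ copies of $F$. For $\ell=2$, more precise counts are known; see \cite{FLZ,ChenLi}.

\section{Concluding remarks}\label{sec:end}

\subsection{The Perron vector need not be flat}

The next example answers the flatness question of \cite[Section 8]{Li}. It also shows that Lemma \ref{lem:walk} does not extend from paths to trees.

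\begin{proposition}\label{prop:counter}
Let $T$ be the balanced tree on eight vertices obtained by attaching a leaf to each vertex of $P_4$. There are connected graphs $G_q$ with $\lambda=\lambda(G_q)\to\infty$ such that
\[
\hom(T,G_q)=(1+o(1))\lambda^8\qquad\text{and}\qquad\max_vx_v^2\ge(1-o(1))\lambda^{-9/10}.
\]
\end{proposition}

\begin{proof}
Let $q$ be a large integer. Take disjoint sets $V_0,\dots,V_4$ with $|V_i|=q^{\nu_i}$, where $\nu=(20,21,21,33,0)$. Make $V_0$ a clique. Join $V_i$ to $V_{i+1}$ by a biregular bipartite graph with $q^{\epsilon_{i,i+1}}$ edges, where
\[
(\epsilon_{01},\epsilon_{12},\epsilon_{23},\epsilon_{34})=(39,39,45,33).
\]
These graphs exist, because each edge count is divisible by both class sizes and is at most their product. Put $\epsilon_{00}:=40$ and $\epsilon_{ji}:=\epsilon_{ij}$. The vertices of $V_i$ have degree $\Theta(q^{D_i})$, where $D=(20,18,24,12,33)$.

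\smallskip\noindent\textit{The Perron vector.}
The four bipartite graphs have spectral radii $q^{18.5},q^{18},q^{18},q^{16.5}$. So $\lambda=(1+o(1))q^{20}$, and
\[
\lambda=\bm x^{\mathsf T}A\bm x\le\Bigl(\sum_{v\in V_0}x_v\Bigr)^2+o(\lambda).
\]
The partition is equitable, so $\bm x$ takes a constant value $\xi_i$ on $V_i$. The last display gives $\xi_0\ge(1-o(1))q^{-10}$. The eigenvalue equations give
\[
\lambda\xi_1\ge q^{18}\xi_0,\qquad\lambda\xi_2\ge q^{18}\xi_1,\qquad\lambda\xi_3\ge q^{12}\xi_2,\qquad\lambda\xi_4=q^{33}\xi_3 .
\]
Hence $\xi_4\ge(1-o(1))q^{-9}$, as required.

\smallskip\noindent\textit{The homomorphism count.}
The number $\hom(T,G_q)$ is the sum of $d_{v_1}d_{v_2}d_{v_3}d_{v_4}$ over all walks $v_1v_2v_3v_4$. The walks inside $V_0$ contribute $(1+o(1))q^{160}$. In general, the walks with $v_j\in V_{i_j}$ contribute $O(q^E)$, where
\[
E=\sum_{j=1}^3\epsilon_{i_ji_{j+1}}-\nu_{i_2}-\nu_{i_3}+\sum_{j=1}^4D_{i_j}.
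\]
Put $\alpha_i:=\nu_i+D_i-40$ and $\mu_{ij}:=2\epsilon_{ij}+D_i+D_j-\nu_i-\nu_j-80$. Then
\[
2(E-160)=\alpha_{i_1}+\alpha_{i_4}+\sum_{j=1}^3\mu_{i_ji_{j+1}},
\]
where $\alpha=(0,-1,5,5,-7)$ and $(\mu_{00},\mu_{01},\mu_{12},\mu_{23},\mu_{34})=(0,-5,-2,-8,-2)$. We check that this quantity is negative unless all $i_j$ are zero.
\begin{itemize}
\item If neither $i_1$ nor $i_4$ lies in $\{2,3\}$, then all terms are nonpositive and some $\mu$-term is negative.
\item If exactly one of them lies in $\{2,3\}$, then the $\alpha$-terms sum to at most $5$. The $\mu$-terms sum to at most $-6$, since a walk using the step $00$ must also use $01$ and $12$.
\item If both lie in $\{2,3\}$, then the step $00$ cannot occur. By parity the ends are $2$ and $3$, so the step $23$ occurs. The total is at most $10-8-2-2<0$.
\end{itemize}
Thus $\hom(T,G_q)=(1+o(1))q^{160}$.
\end{proof}

\subsection{The best constant}

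We have not optimized the constant $10^7$, and we do not know its best value for any fixed $r$. For $r=2$ it is larger than $1$. As $k\to\infty$, the join of $K_k$ with $16k$ independent vertices has
\[
\lambda\sim\frac{1+\sqrt{65}}2\,k,\qquad w_4\sim833k^4,\qquad2\lambda^4>840k^4 .
\]
This graph is $C_{2k+1}$-free, so $\lambda_0(C_{2k+1})>\frac92k\ge\frac98\,n_0(C_{2k+1})$ for large $k$.

\begin{problem}
For fixed $r\ge2$, determine the supremum of $\lambda_0(F)/n_0(F)$ over all color-critical graphs $F\ne K_{r+1}$ with $\chi(F)=r+1$.
\end{problem}

\end{document}
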